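# Optical Phase Transitions in Photonic Networks: Exact Thresholds and Fragmentation of the Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal states of fully connected Kerr networks at fixed optical power, without assuming weak nonlinearity. We obtain the exact critical temperature and energy of the ferromagnetic and spin-glass transitions. For random couplings the Rayleigh–Jeans law is exact throughout the paramagnetic phase, at any nonlinearity. Below the transition it fails at every nonzero nonlinearity, because no supermode can hold a finite fraction of the power. For a small dimensionless Kerr coefficient $g$, the power that would have condensed is shared by a number of supermodes of order $g^6N$. We prove matching upper and lower bounds for this law.

## I. Introduction

Light in a nonlinear multimode structure exchanges power among many modes, and its final state is naturally a problem of statistical mechanics. Optical thermodynamics treats this state as an ideal gas of supermodes [1]. It predicts Rayleigh–Jeans (RJ) occupations and, at low energy, condensation in the lowest supermode. Both have been observed [2].

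Several recent papers go beyond the ideal gas. Kabat *et al.* found an RJ law with a shifted chemical potential in a Kerr chain [3]. Zhang *et al.* gave exact occupations on a ring and showed that even weak interactions matter near its quasicondensation crossover [4]. Sharma and Pal combined exact sum rules with an approximate single-node closure [5]. None of these works determines the low-temperature state of a frustrated network.

Frustrated networks were studied by Ramos, Kottos and Shapiro [6], who mapped fully connected photonic networks onto soft complex spins. They reported a ferromagnetic transition for equal couplings, a spin-glass transition for random ones, and a transition between the two ordered phases. At fixed power their evidence was numerical. They took the ideal RJ law as the equilibrium reference at weak nonlinearity. The equal-coupling model was examined further in Refs. [7,8]. Where exactly are the transitions? Does the condensate of the ideal gas survive in the glass?

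The second question has a history in magnetism. The spherical spin glass, which is our linear network, condenses in its extreme eigenvector [9]. For Ising spins, nonrigorous calculations predict that no eigenvector is macroscopically occupied [10]. Related predictions exist for the Bose glass and for infinite-component spins, where about $N^{2/5}$ modes share the condensate [11]. Four-spin perturbations of the spherical model have been treated with replicas [12]. We know of no proof that a local nonlinearity removes the condensate, nor of a law for how it does so.

In this paper we answer both questions. Let $a$ be the power per node, $\chi>0$ the Kerr coefficient, and $J_0$ and $\sigma$ the strengths of the uniform and random couplings.

- The critical temperature is $T_c=J_0a$ for equal couplings and $T_c=\sigma a$ for all $J_0<\sigma$, whatever the value of $\chi$. In the random network the closure of Ref. [5] is exact above $T_c$ (Theorems 1 and 2).
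- For $J_0<\sigma$ there is no condensate at any positive temperature or any $\chi>0$ (Theorem 3).
- For small $g=\chi a/\sigma$, the missing condensate occupies of order $g^6N$ supermodes (Theorem 4).

The last two statements are the main results. They show that the limits $\chi\to0$ and $N\to\infty$ do not commute.

Section II develops the formalism and two estimates for networks with random supermodes. Section III applies it to equal and random couplings. Section IV concludes and lists what remains open.

## II. General Formalism

The network of Ref. [6] has energy and power

$$
\mathcal H=-\sum_{l,j}J_{lj}\psi_l^*\psi_j+\frac\chi2\sum_l|\psi_l|^4=Nh,\qquad A=\sum_l|\psi_l|^2=Na,
$$

with

$$
J_{lj}=\Big(\frac{J_0}{N}+\frac{\sigma}{\sqrt N}B_{lj}\Big)(1-\delta_{lj}).
$$

Here $J_0\ge0$, and the $B_{lj}=B_{jl}$ are independent standard real Gaussians. The supermode frequencies $\varepsilon_\alpha$ are the eigenvalues of $-J$.

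### A. The Equilibrium Ensemble

We fix $A$ exactly and use the Gibbs weight at temperature $T>0$. Rescale $\psi$ so that $\|\psi\|^2=N$, and set

$$
b=\sigma a/T,\qquad \gamma=\chi a^2/T=bg,\qquad Q(\psi)=\sum_l|\psi_l|^4 .
$$

For a real symmetric matrix $M$ define

$$
Z(M)=\int e^{\,b\psi^\dagger M\psi-\gamma Q/2}\,d\psi,\qquad F(M)=\frac1N\ln Z(M),
$$

where $d\psi$ is the uniform probability on the sphere. The network corresponds to $M=J/\sigma$. We write $G_M$ for the Gibbs measure, $\langle\cdot\rangle$ for its average, and $\mathbb E$ for the disorder average. The label "lin" means $\gamma=0$.

A property holds **typically** if, with probability tending to one over the couplings, it fails only on a set of Gibbs probability exponentially small in $N$. Such a property also holds on every energy shell of Gibbs probability $e^{-o(N)}$. We always take $N\to\infty$ with all other parameters fixed. Constants $C$ may depend on $b$, but not on $\gamma$ unless we say so.

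The function $F$ is increasing in $M$ and $b$-Lipschitz in operator norm. Jensen's inequality gives $\langle Q\rangle\le(2+4b\|M\|/\gamma)N$. Markov's inequality gives

$$
G_M(\psi^\dagger V\psi\ge wN)\le \exp N\big[F(M+V)-F(M)-bw\big]. \tag{1}
$$

Let $S=(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$, an $N\times2$ matrix. The matrix $R=S^TS/N$ has eigenvalues $(1\pm|\tau|)/2$, where $\tau=N^{-1}\sum_l\psi_l^2$. The magnetization is $\bar\psi=N^{-1}\sum_l\psi_l$.

The linear network has the standard solution [9], uniformly over bounded $M$:

$$
F_{\rm lin}(M)=\min_{\omega>\lambda_{\max}}\Big[b\omega-\tfrac1N\mathrm{Tr}\ln(\omega-M)\Big]-1-\ln b+o(1). \tag{2}
$$

This value is attained by Gaussian amplitudes of variance $1/[b(\omega-\lambda_\alpha)]$, with any leftover power at the top of the spectrum. If the two largest eigenvalues differ by $o(1)$, the leftover can be put in the combination $(1,i)$ of these two modes. In that case

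$$
G^{\rm lin}_M(|\tau|\le\epsilon)=e^{-o(N)}\quad\text{for every }\epsilon>0. \tag{3}
$$

### B. Thermal Equilibrium in the Case of Arbitrary Non-linearities

Define

$$
f(\gamma)=\min_\nu\ \ln\int_0^\infty e^{\nu(I-1)-\gamma I^2/2-I}\,dI .
$$

At the minimizer the normalized integrand is a density $p(I)$ with mean one. Its second moment is $g_2(\gamma)=-2f'(\gamma)$. As in Ref. [5],

$$
g_2=\frac{1+t\sqrt\gamma}{\gamma},\qquad \sqrt\gamma=t+\frac{\Phi'(t)}{\Phi(t)}, \tag{4}
$$

where $\Phi$ is the normal distribution function. Taking $\nu=0$ gives $f(\gamma)\le-\gamma+3\gamma^2$. The local central limit theorem gives $F(0)\to f(\gamma)$.

The ratio $p(I)/e^{-I}$ is log-concave, and the two densities have equal mass and mean. Their difference therefore has the sign pattern $-,+,-$. Subtracting the chord through the two crossing points gives the cut criterion [13]:

$$
\int k(I)p(I)\,dI\le\int k(I)e^{-I}dI\qquad\text{for convex }k. \tag{5}
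$$

In particular the moments of $p$ are at most $n!$. Independent nodes with intensity law $p$ and uniform phases thus satisfy $\mathbb E\,e^{2\mathrm{Re}\,u^\dagger\psi}\le e^{\|u\|^2}$. Integrating over a Gaussian $u$ gives $\mathbb E\,e^{\theta\|P\psi\|^2}\le(1-\theta)^{-2}$ for $0\le\theta<1$ and any projector $P$ of rank at most two.

Restrict this product measure to $N-1\le\|\psi\|^2\le N$ and rescale onto the sphere. By the local limit theorem, the result dominates the decoupled measure $G_0$ up to a factor $e^{o(N)}$. Hence, uniformly in $P$,

$$
\big\langle e^{\theta\|P\psi\|^2}\big\rangle_0\le e^{o(N)},\qquad 0\le\theta<1. \tag{6}
$$

Now let $M=ODO^T$, with $D$ diagonal and $O$ a Haar-distributed rotation. The supermode amplitudes are $\hat\psi=O^T\psi$.

**Lemma 1.** Uniformly in $\hat\psi$, we have $\mathbb E\,e^{-\gamma Q(O\hat\psi)/2}\le e^{Nf(\gamma)+o(N)}$. Consequently, for any set $\mathcal A$ of supermode amplitudes, the restricted partition functions satisfy

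$$
\mathbb E\,Z(M;\mathcal A)\le e^{Nf(\gamma)+o(N)}Z_{\rm lin}(D;\mathcal A). \tag{7}
$$

*Proof.* A global phase makes $R$ diagonal. By continuity we may assume $|\tau|<1$. Let $\psi'$ have independent entries, whose real and imaginary parts are independent centered Gaussians of variances $(1\pm|\tau|)/2$. With probability bounded away from zero, its matrix $R'$ obeys $(1-\epsilon)R\le R'\le R$.

Given $R'$, the field $\psi'$ is distributed as $YR'^{1/2}$, and $O\hat\psi$ as $YR^{1/2}$, where $Y/\sqrt N$ is a uniform orthonormal two-frame. If $R'\le R$, no node intensity is larger in the first field than in the second. Therefore

$$
\mathbb E\,e^{-\gamma Q(O\hat\psi)/2}\le Ce^{|\nu|\epsilon N}\Big(\mathbb E\,e^{\nu(I'-1)-\gamma I'^2/2}\Big)^N ,\qquad I'=|\psi_1'|^2 .
$$

The density of $I'$ is $k(I)e^{-I}$, where $k$ is an angular average of exponentials of $I$ and so is convex. The bracket equals $e^{f}\int kp$, which is at most $e^f$ by Eq. (5). Let $\epsilon\to0$. ∎

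### C. Fluctuations in the Case of Random Supermodes

The Haar measure on $SO(N)$ satisfies the logarithmic Sobolev inequality [14]

$$
\mathrm{Ent}(e^X)\le \frac CN\,\mathbb E\big[\|\nabla X\|^2e^X\big]
$$

in the Frobenius metric. A 1-Lipschitz function therefore deviates from its mean by $\epsilon$ with probability at most $2e^{-N\epsilon^2/C}$. In particular $F(ODO^T)$ concentrates at its mean $\bar F(D)$. The function $\bar F$ is symmetric and increasing in the entries of $D$.

For the sixth-power law we need to know that the fluctuations are proportional to $\gamma$.

**Lemma 2.** Suppose $\|D\|\le4$ and the two largest entries of $D$ differ by $o(1)$. Then for $0<s\le1$,

$$
\tfrac1N\ln\mathbb E\,Z(ODO^T)^s\le s\bar F(D)+C\gamma^2s^2+o(1).
$$

*Proof.* Work in the variables $\hat\psi$. Put $Y=\gamma N-\gamma Q(O\hat\psi)/2$ and $X=\ln\langle e^Y\rangle_{\rm lin}$. Then $X$ differs from $\ln Z$ by a constant. The relative entropy of $G_M$ with respect to $G_M^{\rm lin}$ is $\mathcal K=\langle Y\rangle-X$.

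*The gradient.* Let $\rho=\langle SS^T\rangle/N$ and $\Delta=\lambda_{\max}-M$. Then

$$
\|\nabla X\|\le bN\|[M,\rho]\|_F\le2bN\|\Delta\rho\|_F .
$$

Choose a real matrix $E$ with $\|E\|_F=1$ and $\mathrm{Tr}\,E\Delta\rho=\|\Delta\rho\|_F$. Let $V$ be the symmetric part of $E\Delta$. For a unit vector $u$ with $d=u^T\Delta u$, we have $|u^TVu|\le\sqrt{8d}$. Adding $rV$ to $M$ thus raises $\lambda_{\max}$ by at most $\max_d(r\sqrt{8d}-d)=2r^2$.

Since $\|V\|_F$ is bounded, the limiting spectral density does not change. Equation (2) gives $F_{\rm lin}(M+rV)\le F_{\rm lin}(M)+2br^2+o(1)$. The entropy inequality now yields

$$
rbN\|\Delta\rho\|_F\le\mathcal K+2br^2N+o(N).
$$

Taking $r=\|\Delta\rho\|_F/4$, we find $\|\nabla X\|^2\le32bN[\mathcal K+o(N)]$.

*The entropy.* We have $\mathbb E\,Q(O\hat\psi)=N(2+|\tau|^2)+O(1)$. Equation (3) and Jensen's inequality then give $\mathbb EX\ge-o(N)$.

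Let $\Psi(s)=\ln\mathbb Ee^{sX}$, and let $\mathbb E_s$ be the average tilted by $e^{sX}$. Let $H$ be the entropy of the tilted joint law of $(O,\hat\psi)$, relative to the product of Haar measure and $G^{\rm lin}$. Then $\mathbb E_s\mathcal K\le H$, and

$$
H=\mathbb E_s\langle Y\rangle-(1-s)\mathbb E_sX-\Psi(s)\le\mathbb E_s\langle Y\rangle+o(N).
$$

The entropy inequality and Lemma 1, applied at $2\gamma$, give

$$
2\,\mathbb E_s\langle Y\rangle\le H+N[2\gamma+f(2\gamma)]+o(N)\le H+12\gamma^2N+o(N).
$$

Hence $\mathbb E_s\mathcal K\le12\gamma^2N+o(N)$.

The logarithmic Sobolev inequality now gives $(\Psi/s)'\le C\gamma^2N+o(N)$. Integrating from $s=0$, as in Herbst's argument, completes the proof. ∎

**Lemma 3.** Suppose $\|D\|\le2$ and the largest $\delta N$ entries of $D$ are equal. Let $P$ project on these modes and $\Pi$ on the first two of them. For $0<t,\epsilon\le1$ and $\ell=\ln(3/\epsilon)$,

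$$
\bar F(D+tP)\le\bar F(D+t\Pi)+bt\epsilon^2+C\big(\gamma\sqrt{\delta\ell}+\delta\ell\big)+o(1). \tag{8}
$$

*Proof.* Approximate the directions of the real and imaginary parts of $P\hat\psi$ by points of an $\epsilon$-net. This gives at most $e^{2\delta\ell N}$ planes in the range of $P$, with projectors $\Pi_i$, such that

$$
\|P\hat\psi\|^2\le\max_i\|\Pi_i\hat\psi\|^2+\epsilon^2N .
$$

The partition functions $Z_i$ of the matrices $O(D+t\Pi_i)O^T$ all have the same law. Use $\mathbb E\ln\sum_iZ_i\le s^{-1}\ln\sum_i\mathbb EZ_i^s$ and Lemma 2, with $s=\min(1,\sqrt{\delta\ell}/\gamma)$. ∎

## III. Multimode Optical Systems with Long Range Coupling

### A. Method

Let $W$ be a matrix of the Gaussian orthogonal ensemble (GOE) with off-diagonal variance $1/N$. Its eigenvectors are Haar distributed. Its ordered eigenvalues converge uniformly, in probability, to the semicircle quantiles $2=\lambda_1\ge\dots\ge\lambda_N$ [14]. Write $\Lambda$ for their diagonal matrix. The number of $\lambda_\alpha$ above $2-y$ is of order $y^{3/2}N$, and $\lambda_\alpha-\lambda_{\alpha+K}\le C(K/N)^{2/3}$.

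For $x=J_0/\sigma$, the matrix $J/\sigma$ is $W+x\mathbf 1\mathbf 1^T/N$ with its diagonal removed. The diagonal has norm $o(1)$. A perturbation of this size changes Gibbs probabilities by factors $e^{o(N)}$, and continuous functions of the matrix by $o(1)$. It therefore preserves typical statements about the power in frequency intervals, after an arbitrarily small change of their endpoints.

We also use a result on spiked matrices [15]. Let $0\le\theta<1$, and let $u$ be a random unit vector that is uniform or has independent entries $\pm N^{-1/2}$. Then the likelihood ratio of $W+\theta uu^T$ with respect to $W$ has second moment

$$
\mathbb E\,e^{N\theta^2(u\cdot u')^2/2}\le(1-\theta^2)^{-1/2},
$$

where $u'$ is an independent copy of $u$. By Cauchy–Schwarz, events of vanishing probability for $W$ also have vanishing probability for the spiked matrix. This property is called contiguity.

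Random sign changes of the nodes, as in Nishimori's gauge argument [16], turn $\mathbf 1/\sqrt N$ into such a vector $u$. They preserve $F$, the energy, $\tau$ and the supermode powers. For $x<1$ it therefore suffices to prove typical statements about these quantities for $W$, or equivalently for $M=O\Lambda O^T$.

The same argument shows that $F$ is independent of $x\in[0,1)$, up to $o(1)$. Applying Eq. (1) with a small increase of $x$, we find that $\bar\psi$ typically tends to zero at every temperature when $J_0<\sigma$.

### B. Equal Coupling Networks

For $\sigma=0$ the lowest supermode is uniform, and $|\bar\psi|^2$ is the fraction of the power that it holds.

**Theorem 1.** Let $\sigma=0$ and $T_c=J_0a$. For $T>T_c$, typically $\bar\psi\to0$ and $h\to\frac12\chi a^2g_2(\gamma)$. For $T<T_c$, typically $|\bar\psi|^2$ is bounded away from zero. The paramagnet therefore ends at

$$
h_c=\tfrac12\chi a^2g_2(\chi a/J_0). \tag{9}
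$$

*Proof.* Relative to $G_0$, the Gibbs weight is $e^{b_0N|\bar\psi|^2}$ with $b_0=J_0a/T$. For $b_0<1$, Eq. (6) gives $F\to f(\gamma)$. The statements on $\bar\psi$ and $h$ follow by varying $b_0$ and $\gamma$ in Markov's inequality.

For $b_0>1$, use $b_0|\bar\psi|^2\ge2s\,\mathrm{Re}\,\bar\psi-s^2/b_0$ and average over the phases. The Bessel function satisfies $\ln I_0(2r)\ge r^2-r^4/4$, and $\langle Q\rangle_0\le2N$. Jensen's inequality gives

$$
F-f\ge\max_s\big[s^2(1-1/b_0)-s^4/2\big]-o(1)=\tfrac12(1-1/b_0)^2-o(1).
$$

Configurations with $|\bar\psi|^2\le w$ contribute at most $f+b_0w+o(1)$. For small $w$ they are exponentially rare. ∎

For $a=\chi=1$ and $J_0=1.2$, Eq. (4) gives $t\approx0.290$ and $h_c\approx0.759$. The numerical estimate of Ref. [6] is $0.75$.

### C. Random Coupling

We now assume $0\le J_0<\sigma$ and put $T_c=\sigma a$, so that $b=T_c/T$.

#### 1. The paramagnet and the glass transition

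As in Ref. [6], glassy order is measured by the overlap $\zeta=N^{-1}\psi^{1\dagger}\psi^2$ of two copies with the same couplings. We draw the copies independently from the Gibbs measure.

**Theorem 2.** For $T>T_c$ we have $\mathbb E\langle|\zeta|^2\rangle\to0$. The power in every fixed frequency interval is typically that of the RJ law

$$
n_\alpha=\frac{T}{\varepsilon_\alpha-\mu_{\rm eff}},\qquad \mu_{\rm eff}=-\frac Ta-\frac{\sigma^2a}{T}, \tag{10}
$$

and the energy density is typically

$$
h=-\frac{\sigma^2a^2}{T}+\frac{\chi a^2}{2}\,g_2\Big(\frac{\chi a^2}{T}\Big)+o(1). \tag{11}
$$

For $T<T_c$ we have $\liminf\mathbb E\langle|\zeta|^2\rangle>0$. The paramagnet ends at $h_c=-\sigma a+\frac12\chi a^2g_2(g)$.

*Proof.* For $b<1$, the minimum in Eq. (2) is at $\omega=b+1/b$, and $F_{\rm lin}\to b^2/2$. Equation (7) gives $F\le f+b^2/2+o(1)$.

For the reverse bound we use the second-moment method [17]. Let

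$$
Z'=\big\langle e^{b\psi^\dagger W\psi}\,1_{|\tau|\le\epsilon}\big\rangle_0 .
$$

The restriction has $G_0$-probability tending to one, since $\langle|\tau|^2\rangle_0\le2/N$. The variance of $\psi^\dagger W\psi$ is $N(1+|\tau|^2)$. The covariance for two configurations is

$$
\tfrac2N\|S_1^TS_2\|_F^2\le(1+|\tau_1|)\,\|P_1\psi^2\|^2 ,
$$

where $P_1$ projects on the columns of $S_1$.

If $b^2(1+\epsilon)<1$, Eq. (6) gives $\mathbb EZ'^2\le e^{Nb^2\epsilon^2+o(N)}(\mathbb EZ')^2$. The Paley–Zygmund inequality and Gaussian concentration of $F$ yield $F\ge f+b^2/2-O(\epsilon)$. Thus $F\to f+b^2/2$.

Differentiating in $b$ and $\gamma$ gives Eq. (11). Moreover, Eq. (7) now says that any exponentially rare set of amplitudes of the linear network is exponentially rare in the Kerr network. This proves Eq. (10), and also $\tau\to0$.

It remains to treat the overlap. The couplings are real, so $q\equiv\mathbb E\langle|\zeta|^2\rangle=\mathbb E\|\rho\|_F^2$. Define the Chebyshev polynomials by $U_0=1$, $U_1=\lambda$ and $U_{k+1}=\lambda U_k-U_{k-1}$. Put

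$$
u_{k,n}=N^{-1}\,\mathbb E\big\langle\mathrm{Tr}\,R^nS^TU_k(J/\sigma)S\big\rangle .
$$

Insert $(J/\sigma)U_k$ in place of $U_k$ and integrate by parts in the Gaussian couplings. There are three contributions.

- The derivative of $U_k$ in a direction $V$ is $\sum_iU_iVU_{k-1-i}$, and $N^{-1}\mathrm{Tr}\,U_i\to\delta_{i0}$. This term gives $u_{k-1,n}+o(1)$.
- The derivative of the Gibbs weight gives $2b\,u_{k,n+1}$.
- The derivative of its normalization gives $-\frac{2b}N\mathbb E\langle\mathrm{Tr}\,U_kSR^nS^T\rho\rangle$, which is $O_k(\sqrt q)$.

The uniform coupling contributes $o(1)$ because $\bar\psi\to0$. The missing diagonal contributes $o(1)$ because $\langle Q\rangle=O(N)$. Hence

$$
u_{k+1,n}=2b\,u_{k,n+1}+O_k(\sqrt q)+o(1).
$$

Since $\mathrm{Tr}\,R^{k+1}\ge2^{-k}$, we obtain $u_{k,0}\ge b^k-O_k(\sqrt q)-o(1)$. On the other hand, the spectrum of $J/\sigma$ converges to $[-2,2]$, where $|U_k|\le k+1$. For $b>1$ and large $k$, these bounds keep $q$ away from zero.

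For $b<1$, the first step of the recursion reads $u_{1,0}=b(1+\mathbb E\langle|\tau|^2\rangle)-2bq+o(1)$. Since $u_{1,0}\to b$ and $\tau\to0$, we conclude that $q\to0$. ∎

#### 2. Absence of a condensate

Below $T_c$, the linear network puts a fraction $1-T/T_c$ of its power at the band edge. Any Kerr term prevents this.

**Theorem 3.** Let $\chi>0$, $T>0$ and $\epsilon>0$. There is a $y>0$ such that, typically, no frequency interval of width $\sigma y$ holds more than $\epsilon A$. In particular, no supermode is macroscopically occupied.

Away from the band edge, an RJ law at temperature $T$ holds at most the fraction $T/T_c$ of the power. Theorem 3 therefore excludes such a law below $T_c$, for every choice of chemical potential.

The proof deforms the lowest supermode by an amount $\eta$. We show that this can change the free energy only at order $\eta^{4/3}$, while a condensate would change it at order $\eta$.

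Let $M=O\Lambda O^T$. Write its top eigenvector as $v=z/\|z\|$, with $z$ a standard Gaussian vector. Fix a smooth, odd, compactly supported function $\varphi$. For small $\eta>0$, put $z_l'=z_l+\eta\varphi(z_l)$ and $v'=z'/\|z'\|$. Let $U$ be the rotation in the plane of $v$ and $v'$ that takes $v$ to $v'$.

**Lemma 4.** With probability tending to one, $F(UMU^T)\le\bar F(\Lambda)+C_\varphi\eta^{4/3}+o(1)$.

*Proof.* The density of $z_l'$ relative to a standard Gaussian is $1+d$, where $d$ is even, has mean zero, and satisfies $|d|\le C_\varphi\eta$. Take $K=\lceil4NC_\varphi^2\eta^2\rceil$. Raise the top $K$ eigenvalues to $2$, which changes the matrix by $O_\varphi(\eta^{4/3})$.

After this flattening, the laws of the deformed and undeformed matrices differ only through the law of the top eigenspace. In the deformed case, that space is spanned by $z'$ and $K-1$ independent Gaussian vectors. Mix these $K$ columns by a Haar rotation, which preserves their span. The resulting matrix $X$ has density

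$$
\mathcal D(X)=\mathbb E_r\prod_l\big[1+d((Xr)_l)\big]
$$

relative to a Gaussian matrix, where $r$ is a uniform unit vector in $\mathbb R^K$.

The Hermite expansion of $d$ starts at degree two. Hence

$$
\mathbb E\mathcal D^2\le\mathbb E_{r,r'}\,e^{NC_\varphi^2\eta^2(r\cdot r')^2}\le\big(1-2NC_\varphi^2\eta^2/K\big)^{-1/2}\le\sqrt2 .
$$

The deformed flattened matrix is thus contiguous to the undeformed one. The free energy of the latter concentrates within $O_\varphi(\eta^{4/3})$ of $\bar F(\Lambda)$. ∎

We also need the fact that the Kerr term suppresses large intensities.

**Lemma 5.** For $0<\delta<1/2$, typically every set $\mathcal I$ of at most $\delta N$ nodes satisfies

$$
\sum_{l\in\mathcal I}|\psi_l|^4\le C\delta N\ln(1/\delta).
$$

Here $C$ depends on $b$ and $\gamma$ only.

*Proof.* We work with $W$, on the event $\|W\|\le3$. Fix $\mathcal I$ of size $n=\lfloor\delta N\rfloor$, and let $\xi$ be the field on $\mathcal I$. Under the uniform measure, $\xi$ has density $c_{N,n}(1-\|\xi\|^2/N)^{N-n-1}$.

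Let $Z_*(r)$ be the partition function of the remaining nodes at total power $r\le N$, normalized by the uniform probability on their sphere. As in Section II A, Jensen's inequality bounds their mean quartic term by $Cr$. Scaling the field then gives $|d\ln Z_*/dr|\le C$.

For a lower bound on $Z$, restrict to $|\xi_l|\le1$. Averaging over $\xi\to-\xi$ turns the coupling to the other nodes into a hyperbolic cosine, which is at least one. Thus $Z\ge c_{N,n}Z_*(N)e^{-Cn}$.

For an upper bound, average over the couplings that touch $\mathcal I$. Their contribution to $\psi^\dagger W\psi$ has variance at most $4\|\xi\|^2$. Combining the two bounds gives

$$
\mathbb E\big[G_W(Q(\xi)\ge w)\,1_{\|W\|\le3}\big]\le e^{Cn}\int_{Q(\xi)\ge w}e^{C\|\xi\|^2-\gamma Q(\xi)/2}d\xi\le e^{C'n-\gamma w/4}.
$$

Sum over the at most $(eN/n)^n$ sets $\mathcal I$ and apply Markov's inequality. ∎

Let $m=v\cdot\psi/\sqrt N$, so that $|m|^2$ is the fraction of the power in the lowest supermode.

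**Proposition 6.** For every $c>0$ there is a $\kappa>0$ such that $G_M(|m|^2\ge c)\le e^{-\kappa N}$ with probability tending to one. For sufficiently small $\gamma$ one can take $\kappa=\kappa_0\gamma^4$. Both $\kappa_0>0$ and the threshold on $\gamma$ depend only on $b$ and $c$.

*Proof for small $\gamma$.* A bar will denote an average over nodes. Jensen's inequality gives $F\ge F_{\rm lin}-3\gamma/2-o(1)$. So, with probability tending to one,

$$
dG_M\le e^{2\gamma N-\gamma Q/2}\,dG_M^{\rm lin}. \tag{12}
$$

In particular $G_M(Q>6N)\le e^{-\gamma N}$.

To first order, $U$ adds $\eta[m\varphi(z_l)-\overline{\varphi\psi}\,z_l]$ to $\psi_l$. The remainder is at most $[O(\eta^2)+o(1)](1+|z_l|)$. When $Q\le6N$, Hölder's inequality therefore gives

$$
\frac{Q(U\psi)-Q(\psi)}{N}=4\eta\,\mathrm{Re}\Big[m\,\overline{\varphi|\psi|^2\psi^*}-\overline{\varphi\psi}\;\overline{z|\psi|^2\psi^*}\Big]+O_\varphi(\eta^2)+o(1). \tag{13}
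$$

Fix $\hat\psi$ and $z$, and average over the other eigenvectors. Node averages of bounded Lipschitz functions of $(z_l,\psi_l)$ then concentrate exponentially, uniformly in $\hat\psi$. Their limits are those of the pair $(z,mz+\xi)$, where $z$ is standard normal and $\xi$ is an independent centered complex Gaussian with $\mathbb E|\xi|^2\le1$.

The measure $G^{\rm lin}$ of $\hat\psi$ does not depend on the eigenvectors. The concentration therefore holds under $G_M^{\rm lin}$, at a rate independent of $\gamma$. By Eq. (12) it holds under $G_M$, up to probability $e^{-\gamma N}$, when $\gamma$ is small. It extends to $\overline{\varphi\psi}$ and $\overline{\varphi|\psi|^2\psi^*}$ by truncation, because $Q\le6N$. The remaining average in Eq. (13) is bounded by Hölder's inequality.

For the Hermite polynomial $\varphi=3z-z^3$, the Gaussian values are $\overline{\varphi\psi}=0$ and $\overline{\varphi|\psi|^2\psi^*}=-6|m|^2m^*$. The bracket in Eq. (13) is then $-6|m|^4$. Choose a compactly supported $\varphi$ close to this polynomial in the Gaussian $L^2$ norm. Outside the exceptional sets, $|m|^2\ge c$ then implies

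$$
Q(U\psi)\le Q(\psi)-16c^2\eta N
$$

for small $\eta$.

A change of variables gives $Z(UMU^T)=Z(M)\langle e^{\gamma[Q(\psi)-Q(U\psi)]/2}\rangle$. By Lemma 4,

$$
G_M(|m|^2\ge c)\le2e^{-\gamma N}+\exp N\big[-8\gamma c^2\eta+C_\varphi\eta^{4/3}+o(1)\big].
$$

The choice $\eta=(4\gamma c^2/C_\varphi)^3$ gives a rate of order $\gamma^4$.

*Proof for arbitrary $\gamma$.* In this part constants may depend on $\gamma$.

*Step 1: choice of the deformation.* For large $L$, let $\delta_L$ be the Gaussian probability of $L\le|z|\le L+1$. Take $\varphi$ supported on this set, with sign opposite to $z$, with $|\varphi|\le1$, and with $\mathbb E|\varphi|\ge\delta_L/2$. Then $s=-\mathbb E\,z\varphi\ge L\delta_L/2$.

Let $e$ be the unit vector along the component of $\varphi(z)$ orthogonal to $v$. Then $v'=v\cos\vartheta+e\sin\vartheta$, with $\vartheta>0$ of order $\eta$. Put $n=e\cdot\psi/\sqrt N$. We have

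$$
n=k\big(m+\overline{\varphi\psi}/s\big)+o(1),\qquad k=s\,(\mathbb E\varphi^2-s^2)^{-1/2}>0 .
$$

Lemma 5 and Hölder's inequality give, typically, $|\overline{\varphi\psi}|\le C\delta_L[\ln(1/\delta_L)]^{1/4}\le C\delta_L\sqrt L$. Hence $|n/k-m|\le CL^{-1/2}$. Fix $L$ large enough. It then suffices to bound the Gibbs probability of

$$
|m|^2\ge c,\qquad |n-km|\le k|m|/10. \tag{14}
$$

*Step 2: Gaussian representation.* Up to $o(1)$ in operator norm, $M$ can be coupled to $2vv^T$ plus a GOE matrix on $v^\perp$. Separate the row $e$ of that matrix. Regarding $m$ and $n$ as vectors in $\mathbb R^2$, we get

$$
\psi^\dagger M\psi=2N|m|^2+2\sqrt N\,u^TSn+\psi^\dagger W'\psi+o(N). \tag{15}
$$

Here $W'$ is a GOE matrix on $\{v,e\}^\perp$, and $u$ is an independent Gaussian vector in that space with variance $1/N$ per coordinate. The same expression holds for $UMU^T$ with

$$
m'=m\cos\vartheta+n\sin\vartheta,\qquad n'=n\cos\vartheta-m\sin\vartheta .
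$$

*Step 3: comparison.* Condition on $z$. Divide the region (14) into finitely many cells, and replace $(m,n)$ by a constant in each. The error in the free energy tends to zero with the cell diameter.

The matrix $nn^T-n'n'^T=\vartheta(mn^T+nm^T)+O(\vartheta^2)$ has at most one positive eigenvalue. So there is a vector $w\in\mathbb R^2$ with

$$
nn^T\le n'n'^T+ww^T,\qquad |w|^2=\vartheta\,(m\cdot n+|m||n|)+O(\vartheta^2).
$$

Let $u_2$ be an independent copy of $u$. In Eq. (15), replace $u^TSn$ by $u^TSn'+u_2^TSw$. In law this adds an independent centered Gaussian field. By Jensen's inequality it can only increase the mean free energy of the cell. Next,

$$
2\sqrt N\,u_2^TSw\le\tfrac54N|w|^2+\tfrac45|u_2\cdot\psi|^2 .
$$

The last term changes $W'$ into $W'+\frac45u_2u_2^T$. By the contiguity of Section III A, the bound of Lemma 4 still holds with this spike. Therefore

$$
\mathbb E F_{\rm cell}\le\bar F(\Lambda)+C_\varphi\eta^{4/3}-b\big[2|m'|^2-2|m|^2-\tfrac54|w|^2\big]+o(1).
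$$

On the region (14) we have $m\cdot n\ge0.9\,k|m|^2$ and $|m||n|\le1.1\,k|m|^2$. The bracket is

$$
\vartheta\big(\tfrac{11}4\,m\cdot n-\tfrac54|m||n|\big)+O(\vartheta^2)\ \ge\ kc\,\vartheta-O(\vartheta^2).
$$

For small $\eta$ this gain exceeds the term $\eta^{4/3}$. The free energy of each cell concentrates in $(u,W')$, so every cell has exponentially small Gibbs probability. ∎

*Proof of Theorem 3.* Since $\lambda_1-\lambda_2\to0$, Proposition 6 also applies to the second supermode. For $t\le\min(1,\kappa/b)$ it follows that

$$
\bar F(\Lambda+t\Pi)\le\bar F(\Lambda)+2btc+o(1).
$$

Let $P_*$ project on any given set of at most $\delta N$ supermodes. Let $P$ project on the top $\delta N$, and let $\Lambda^\flat$ be $\Lambda$ with these entries raised to $2$. By interlacing, the ordered entries of $\Lambda+tP_*$ exceed those of $\Lambda^\flat+tP$ by at most $C\delta^{2/3}$. Also $\|\Lambda^\flat-\Lambda\|\le C\delta^{2/3}$.

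Apply Lemma 3 to $\Lambda^\flat$ with net size $\sqrt\epsilon/2$, and take $c=\epsilon/8$. This gives

$$
\bar F(\Lambda+tP_*)-\bar F(\Lambda)\le\tfrac12bt\epsilon+C_\epsilon\big(\delta^{2/3}+\gamma\sqrt\delta\big)+o(1). \tag{16}
$$

For small $\delta$ the right side is below $\frac34bt\epsilon$. By Eq. (1), these supermodes typically hold less than $\epsilon A$. Covering the band by finitely many overlapping intervals completes the proof. ∎

#### 3. The number of supermodes that share the condensate

**Theorem 4.** Fix $T/T_c\in(0,1)$ and $\epsilon>0$. There are positive constants $c_-$, $c_+$ and $g_0$ such that, for every $0<g=\chi a/\sigma<g_0$, typically:

1. the lowest $c_-g^6N$ supermodes hold less than $\epsilon A$;
2. the lowest $c_+g^6N$ supermodes hold a fraction of the power within $\epsilon$ of $1-T/T_c$.

Equivalently, the condensate of the ideal gas is spread over a frequency range of order $\sigma g^4$.

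*Proof.* At fixed $b$, $\gamma$ is proportional to $g$. By Proposition 6 we may take $t=\kappa_0\gamma^4/b$ in Eq. (16). For $\delta=\delta_0\gamma^6$, the error term is $C_\epsilon(\delta_0^{2/3}+\delta_0^{1/2})\gamma^4$. This is below $bt\epsilon/4$ when $\delta_0$ is small, which proves the first statement.

For the second, consider the shell $y/2\le2-\lambda_\alpha<y$, with projector $P_y$. Let $D=\min(\Lambda,2-y)$, and let $P$ project on its degenerate top eigenspace, of dimension $O(y^{3/2}N)$. Then

$$
D+yP\ge\Lambda+\tfrac y2P_y,\qquad D+y\Pi\le\Lambda+o(1).
$$

Put $d_y=\gamma y^{-1/4}+y^{1/2}$, and suppose $d_y<1$. Lemma 3 with $t=y$ and net size $\sqrt{d_y}$ gives

$$
\bar F(\Lambda+\tfrac y2P_y)-\bar F(\Lambda)\le Cy\,d_y\ln(3/d_y)+o(1).
$$

By Eq. (1), the shell typically holds a fraction at most $C\sqrt{d_y}$ of the power. Sum over the dyadic shells between $y_1\gamma^4$ and $y_0$. Their total fraction is at most $C(y_1^{-1/8}+y_0^{1/4})$. Choose $y_1$ large and $y_0$ small, independently of $\gamma$, so that this is below $\epsilon/3$.

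In the linear network, Eq. (2) shows that the fraction held by the modes with $2-\lambda_\alpha>y_0$ concentrates exponentially at

$$
\frac1b\int_{-2}^{2-y_0}\frac{\sqrt{4-\lambda^2}}{2\pi(2-\lambda)}\,d\lambda=\frac1b-O(\sqrt{y_0}).
$$

By Eq. (12), the same holds in the Kerr network within $\epsilon/3$, once $\gamma$ is small. For small enough $y_0$, the remaining fraction is within $\epsilon$ of $1-1/b$. It lies within $y_1\gamma^4$ of the edge, a range that contains of order $\gamma^6N$ supermodes. ∎

The condition $J_0<\sigma$ marks a true threshold. For $x=J_0/\sigma>1$, the matrix $W+x\mathbf 1\mathbf 1^T/N$ has an isolated eigenvalue at $x+1/x$ [15]. By Eq. (2), the linear network then puts a fraction $1-T/(J_0a)$ of its power in that supermode when $T<J_0a$, with exponential concentration.

The law of this matrix is invariant under rotations that fix $\mathbf 1$, so $\mathbb E\langle Q\rangle_{\rm lin}\le CN$. Jensen's inequality gives $dG\le e^{C\gamma N}dG^{\rm lin}$, as in Eq. (12). The condensate therefore survives a weak nonlinearity, and its fraction tends to $1-T/(J_0a)$ as $\chi\to0$. The weak-nonlinearity limit is regular for $J_0>\sigma$ and singular for $J_0<\sigma$.

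## IV. Conclusions

We have located exactly the paramagnetic boundaries of the equal-coupling and random photonic networks, at fixed power and arbitrary defocusing nonlinearity. In the random network the RJ law is exact above $T_c=\sigma a$. Below $T_c$ it fails for every $\chi>0$, and this failure is a property of equilibrium itself. The condensate is replaced by a band of supermodes whose number is of order $(\chi a/\sigma)^6N$.

Setting this number to one suggests a finite-size crossover at $\chi a/\sigma\sim N^{-1/6}$. We have not proved that extrapolation. It would place the simulations of Ref. [6], with $N=16$ and $\chi=0.01$, well before the onset of this regime.

We have not addressed the approach to equilibrium or the structure of replica symmetry breaking. The line $J_0=\sigma$, and the region $J_0>\sigma>0$ beyond weak nonlinearity, also remain open.
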